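\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}

\title[Undecidability of Factorization]{Undecidability of Factorization in Polynomial Rings over Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16U30; Secondary 03D35, 16K20, 16S32}
\keywords{division algebra, polynomial ring, non-unique factorization, undecidability, linear partial differential operator}

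\begin{document}

\begin{abstract}
Let $D$ be a finite-dimensional division algebra with center $K$. We prove that any given projective variety over $K$ parametrizes the factorizations of a single polynomial in $D[x,y]$, once the degree of $D$ is large enough. Consequently, irreducibility in $D[x,y]$ is undecidable for every division algebra of large degree over $\QQ(t)$, or over $\FF_q(t)$ with $q$ odd. The same construction shows that no algorithm decides whether a linear partial differential operator in four variables, with rational function coefficients, is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a division ring with center $K$, and let $x,y$ be central variables. An \emph{atom} of a domain $R$ is an irreducible nonunit, and two elements $a,b$ are \emph{similar} if $R/aR\cong R/bR$. By a theorem of Ore \cite{Ore}, a factorization into atoms in $D[x]$ is determined up to order and similarity. This fails in $D[x,y]$. Beauregard \cite{Beauregard} and Skopenkov and Krasauskas \cite{SK} found the first examples, over the rational and the real quaternions. Paran \cite{Paran} has recently shown that for every noncommutative $D$ even the number of atoms can vary.

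These results produce particular polynomials with more than one factorization. What can the set of all factorizations of a polynomial look like, and can it be found? Factorization algorithms exist for commutative polynomials over finitely generated fields, for quaternionic polynomials in one variable \cite{Koprowski}, for Weyl algebras \cite{BHL}, and for ordinary differential operators \cite[Chapter~4]{vdPS}. For $D[x,y]$ we know only of algorithms for special classes of polynomials, such as \cite{LS}. The situation is the same for linear partial differential operators with rational function coefficients, where factorizations of different lengths go back to Landau; see \cite{GS,Tsarev}.

Our first result says that the set of factorizations can be arbitrarily complicated. Recall that every projective variety is defined by quadrics after a Veronese embedding.

\begin{theorem}\label{thm:main}
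Let $e\geq2$, let $X\subseteq\PP^{e-1}_K$ be defined by quadrics, and let $D$ be a central division $K$-algebra of degree $d>e^3+e$. There is a nonzero nonunit $f\in D[x,y]$ whose factorizations into two nonunits are, up to transferring a unit between the factors, precisely
\[
 f=(x-H_\alpha)\,h_\alpha,\qquad \alpha\in X(K).
\]
Here $H_\alpha\in D[y]$ depends rationally on $\alpha$, both factors are atoms, and no two of these factorizations agree up to order and similarity. In particular, $f$ is an atom if and only if $X(K)=\varnothing$.

The same $f$ has these properties over every field $K'\supseteq K$ for which $D\otimes_KK'$ is a division ring.
\end{theorem}

The construction is effective, and this answers the second question.

\begin{theorem}\label{thm:undecidable}
Let $K$ be $\QQ(t)$, $\overline\QQ(t,t')$, or $\FF_q(t)$ with $q$ odd. There is an integer $d_0$ such that the following holds for every central division $K$-algebra $D$ of degree at least $d_0$. No algorithm decides whether a given element of $D[x,y]$ is an atom, and none decides whether its factorization is unique up to order and similarity.

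For $K=\QQ$, with $D$ as part of the input, deciding irreducibility in $D[x,y]$ is Turing equivalent to Hilbert's tenth problem over $\QQ$.
\end{theorem}

Each of these fields carries division algebras of every degree. The method also applies to differential operators.

\begin{theorem}\label{thm:operators}
Let $k$ be $\QQ$ or $\overline\QQ$. No algorithm decides whether a given element of $k(t_1,\ldots,t_4)[\partial_1,\ldots,\partial_4]$ is an atom.
\end{theorem}

We are not aware of an earlier undecidability theorem for either factorization problem. The nearest result concerns polynomial solutions of linear partial differential equations \cite{AP}. Our proofs do not cover algebras of small degree, in particular quaternion algebras, or operators in two or three variables.

The polynomials $H_\alpha$ come from one polynomial $H$ by exchanging the two factors in a product $H=H_1c$. This is a Darboux transformation, and the same exchange underlies \cite[Theorem~2.3]{Paran}. Projective varieties enter as loci of matrices of rank one, as in Reineke's theorem on quiver Grassmannians \cite{Reineke}. Lemma~\ref{lem:rank} is a computation of McMillan degree, and Lemma~\ref{lem:algebra} uses the eigenvector test of Hautus \cite{Hautus}.

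Section~2 constructs a right ideal whose common left divisors correspond to the matrices of rank one in a given linear space. In Section~3 we verify the hypotheses of this construction over a division algebra, and we prove Theorem~\ref{thm:main} by taking a general element of the ideal. Section~4 treats differential operators. In Section~5 we put known undecidability theorems into projective form and deduce Theorems~\ref{thm:undecidable} and~\ref{thm:operators}.

\section{Common left divisors and matrices of rank one}

We treat two kinds of rings together. In both, $S$ is a ring of polynomials in $y$ over a division ring $D$, and $R=S[x;\delta]$, so that $xs=sx+\delta(s)$.
\begin{enumerate}
\item[(I)] $D$ is a noncommutative division algebra of finite dimension over its center $K$, the variables $x,y$ are central, and $\delta=0$.
\item[(II)] $K$ is a field of characteristic zero, $D=K(t_1,t_2)$, $x=\partial_1$, $y=\partial_2$, and $\delta$ differentiates coefficients with respect to $t_1$.
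\end{enumerate}
The ring $S$ is a Euclidean domain with $S^\times=D^\times$. Let $Q$ be its quotient division ring, whose elements we expand as Laurent series in $y^{-1}$. The degree of a vector in $Q^m$ is the largest degree of an entry, and its leading coefficient is the corresponding vector in $D^m$. Let $S_n$ be the set of elements of $S$ of degree at most $n$. In this section modules are right modules and dimensions are taken over $D$.

Fix $H\in S$ of degree $N\geq1$. Giving $x$ weight $N$ and $y$ weight $1$ defines a degree $\omega$ on $R$ with $\omega(fg)=\omega(f)+\omega(g)$. Put $R_n=\{f:\omega(f)\leq n\}$. We identify $Q$ with $Q[x;\delta]/(x-H)Q[x;\delta]$. This makes it an $R$-module, with
\[
 a*s=as\quad(s\in S),\qquad a*x=Ha-\delta(a).
\]
The submodule $S$ is $R/(x-H)R$, and we denote it by $S_H$. For $a\neq0$ we have
\begin{equation}\label{eq:ann}
 a*f=0\quad\Longleftrightarrow\quad f\in a^{-1}(x-H)a\,Q[x;\delta].
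\end{equation}

Fix $e\geq2$ and elements $b,w_1,\ldots,w_e,u_1,\ldots,u_e$ of $D$ that are killed by $\delta$. Let $C$ be the centralizer of $y-b$ in $D$. Put
\[
 U_{ij}=w_i(y-b)^{-1}u_j,\qquad U=(U_{ij})\in Q^{e^2},\qquad
 U(\gamma)=\sum_{i,j}\gamma_{ij}U_{ij}.
\]
We call these data \emph{admissible} if the following conditions hold for some integer $\lambda$ with $1\leq\lambda<N/2$. In case (I) we also require $\lambda=1$ and $b\notin K$.
\begin{enumerate}
\item[(A1)] The $w_i$ are right independent over $C$, the $u_j$ are left independent over $C$, and the $w_iu_j$ are independent over $K$. Moreover, $Hw_i\in S(y-b)$ for all $i$.
\item[(A2)] $U*R\supseteq S^{e^2}$.
\item[(A3)] There are finitely many $f_a\in R$, with $\omega(f_a)\leq\deg(U*f_a)+\lambda$, such that the leading coefficients of the vectors $U*f_a$ span $D^{e^2}$.
\item[(A4)] If $c,c'\in S_\lambda$, $c\neq0$, and $r=c^{-1}c'$ commutes with $x-H$, then $r\in K(y)$ in case (I) and $r\in K$ in case (II).
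\end{enumerate}
The next three results assume that the data are admissible.

\begin{lemma}\label{lem:filtration}
We have $U*R=S^{e^2}+US$, and $S^{e^2}$ has finite codimension in this module. For all large $n$,
\[
 (S_{n-\lambda})^{e^2}\subseteq U*R_n.
\]
\end{lemma}

\begin{proof}
By (A1), $U*x=HU\in S^{e^2}$. Together with (A2) this gives the equality. The quotient by $S^{e^2}$ is a cyclic torsion $S$-module, so it has finite dimension.

Put $m_a=\deg(U*f_a)$ and $m_0=\max m_a$. By (A3), a vector of degree $m\geq m_0$ in $U*R$ can be lowered in degree by subtracting a $D$-linear combination of the vectors $(U*f_a)y^{m-m_a}$. These lie in $U*R_{m+\lambda}$. The vectors of degree less than $m_0$ in $U*R$ form a finite-dimensional space, and so they all lie in $U*R_n$ for large $n$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\gamma$ be an $e\times e$ matrix over $K[y]$ in case \textup{(I)}, or over $K$ in case \textup{(II)}. If $U(\gamma)=c^{-1}$ with $c\in S$, then $\deg c$ is the rank of the matrix $\gamma(b)$.
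\end{lemma}

\begin{proof}
The $S$-module $T=S/(y-b)S$ has dimension one and endomorphism ring $C$. The homomorphisms
\[
 T\longrightarrow Q/S,\qquad \overline v\longmapsto w_i(y-b)^{-1}v+S,
\]
are independent over $C$, by (A1). Since $T$ is simple, they define an embedding $T^e\to Q/S$. The class of $U(\gamma)$ is the image of $(\overline v_1,\ldots,\overline v_e)$, where $v_i=\sum_j\gamma_{ij}(b)u_j$. By the density theorem, the dimension of the submodule it generates equals the dimension over $C$ of the left span of the $v_i$. By (A1) this is the rank of $\gamma(b)$. The same submodule is $c^{-1}S/S\cong S/cS$, of dimension $\deg c$.
\end{proof}

\begin{proposition}\label{prop:divisors}
Let $\Gamma$ be a $K$-subspace of $M_e(K)$, and consider the right ideal
\[
 J=\{f\in R:U(\gamma)*f=0\text{ for all }\gamma\in\Gamma\}.
\]
Then $J\neq0$. If $\gamma\in\Gamma$ has rank one, then $c_\gamma=U(\gamma)^{-1}$ and $H_\gamma=c_\gamma Hc_\gamma^{-1}$ belong to $S$, and $J\subseteq(x-H_\gamma)R$. Every proper principal right ideal containing $J$ arises in this way.
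\end{proposition}

\begin{proof}
If $\gamma$ has rank one, then $U(\gamma)=w(y-b)^{-1}u$, where $w$ and $u$ are nonzero $K$-linear combinations of the $w_i$ and of the $u_j$. Thus $c_\gamma\in S$ and $\delta(c_\gamma)=0$. Also $Hc_\gamma^{-1}\in S$ by (A1), so $H_\gamma\in S$. Since $x-H_\gamma$ is monic, \eqref{eq:ann} gives $J\subseteq(x-H_\gamma)R$.

The remaining assertions are trivial if $\Gamma=0$. Otherwise let $\gamma^1,\ldots,\gamma^k$ be a basis of $\Gamma$, and put
\[
 V=\bigl(U(\gamma^1),\ldots,U(\gamma^k)\bigr),\qquad M=V*R\cong R/J.
\]
The vector $V$ is the image of $U$ under a matrix over $K$ of rank $k$. By Lemma~\ref{lem:filtration}, $M$ contains $S^k$ with finite codimension, and
\begin{equation}\label{eq:filtration}
 (S_{n-\lambda})^k\subseteq V*R_n\qquad\text{for large }n.
\end{equation}
In particular $M$ is finitely generated over $S$, so $J$ contains an element that is monic in $x$.

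Now let $J\subseteq gR\neq R$. Since $g$ divides a monic element, we may assume that it is monic in $x$, say of degree $j\geq1$. Then $R/gR$ is free over $S$ of rank $j$. Let $\varphi\colon M\to R/gR$ be the surjection with $\varphi(V)=1$, and let $\mathbf e_1,\ldots,\mathbf e_k$ be the standard basis of $S^k$. We compute in two ways the number
\[
 h(n)=\dim\varphi(V*R_n)=\dim R_n-\dim R_{n-\omega(g)}=\frac{\omega(g)}Nn+O(1).
\]
The vectors in $V*R_n$ have degree at most $n$, so the image of $V*R_n$ modulo $(S_n)^k$ has bounded dimension. Also $\dim\varphi((S_n)^k)\leq jn+O(1)$, because $R/gR\cong S^j$. Hence $\omega(g)\leq jN$. Since $g$ is monic, $\omega(g)=jN$, and therefore
\[
 h(n)=\sum_{a=0}^{j-1}(n-aN+1)=j(n+1)-\binom j2N
\]
for large $n$. On the other hand, $M/S^k$ is torsion, so $j$ of the elements $\varphi(\mathbf e_l)$ are independent over $S$. Now \eqref{eq:filtration} gives $h(n)\geq j(n-\lambda+1)$. Thus $(j-1)N\leq2\lambda$, which forces $j=1$.

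We have shown that $g=x-H'$ with $\deg H'\leq N$. Identify $R/gR$ with $S_{H'}$ and put $c_l=\varphi(\mathbf e_l)\in S$. The image of $R_n$ lies in $S_n$, so $\deg c_l\leq\lambda$ by \eqref{eq:filtration}. The $S$-linearity of $\varphi$ and its compatibility with $x$ give, respectively,
\[
 \sum_lc_lU(\gamma^l)=1,\qquad (x-H')c_l=c_l(x-H).
\]
We may assume that $c_1\neq0$. Each $c_1^{-1}c_l$ commutes with $x-H$. By (A4) we can write $c_l=cp_l$ with $c\in Q$, where the $p_l$ are coprime elements of $K[y]$ in case (I) and elements of $K$ in case (II). By B\'ezout's identity, $c\in S$. Put $\gamma=\sum p_l\gamma^l\neq0$. Then $U(\gamma)=c^{-1}$ and $(x-H')c=c(x-H)$.

In case (I) we have $\deg c+\deg p_l\leq1$ for all $l$. Since $b\notin K$, it follows that $\gamma(b)\neq0$. Lemma~\ref{lem:rank} gives $\deg c\geq1$, so the $p_l$ are constant. Thus $\gamma\in\Gamma$ in both cases. The coefficient of $y^{-1}$ in $U(\gamma)$ is $\sum\gamma_{ij}w_iu_j\neq0$, so $\deg c=1$. By Lemma~\ref{lem:rank}, $\gamma$ has rank one, and $g=x-H_\gamma$.
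\end{proof}

Generators of $J$ can be computed from $\Gamma$. Indeed, $J$ is generated by a monic element and the elements of smaller $x$-degree, and both are found by linear algebra over the Euclidean domain $S$.

Suppose that $X\subseteq\PP^{e-1}_K$ is defined by quadrics $\sum q_{ij}\alpha_i\alpha_j$. Let $\Gamma_X$ be the space of symmetric matrices $\gamma$ with $\sum q_{ij}\gamma_{ij}=0$ for each of these quadrics. The matrices of rank one in $\Gamma_X$ are exactly the nonzero multiples of $\alpha\alpha^{\mathsf T}$, for $\alpha\in X(K)$.

The following observation will be used to verify (A4).

\begin{lemma}\label{lem:gap}
Let $r=c^{-1}c'$ with $c,c'\in S_\lambda$, and let $\partial$ be a derivation of $S$, extended to $Q$. Then either $\partial r=0$ or $\deg\partial r\geq-2\lambda$.
\end{lemma}

\begin{proof}
Since $\dim S/cS\leq\lambda$, there is a nonzero $c''\in S_\lambda$ with $c'c''\in cS$, that is, with $rc''\in S$. Then
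$c(\partial r)c''=(\partial c')c''-(\partial c)rc''$ belongs to $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout this section we are in case (I). The field $K$ is infinite, because $D$ is noncommutative.

\begin{lemma}\label{lem:algebra}
If $D$ has degree $d>e^3+e$, then admissible data exist. They can be chosen to remain admissible over every field $K'\supseteq K$ for which $D\otimes_KK'$ is a division ring.
\end{lemma}

\begin{proof}
Identify $D\otimes_K\Kb$ with $M_d(\Kb)$, in which $D$ is Zariski dense. Choose $b\in D$ with distinct eigenvalues $\beta_1,\ldots,\beta_d$. We may assume that $b$ is diagonal. Then $C=K(b)$. Elements of $D$ are right (left) independent over $C$ if and only if their $\nu$-th columns (rows) are independent for each $\nu$. Choose $b'\in D$ with no zero entry, so that $b$ and $b'$ generate $D$. We take $N=d+8$ and
\[
 H=by^N+b'y^{N-4}+G,\qquad \deg G\leq d.
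\]

Condition (A4) holds for every $G$. Indeed, let $r$ be as in (A4), so that $\deg r\leq1$ and
\[
 [b,r]y^N+[b',r]y^{N-4}+[G,r]=0.
\]
If $[b,r]\neq0$, the first term has degree at least $N-2$ by Lemma~\ref{lem:gap}, while the others have degree at most $N-3$. Hence $[b,r]=0$. The same comparison then gives $[b',r]=0$, so $r\in K(y)$.

We next choose $w=(w_i)$ and $G$. Let $\mathcal W$ be the open set of those $w$ whose members are both left and right independent over $C$. The condition $Hw_i\in S(y-b)$ says that, for each $\nu$, the matrix $H(\beta_\nu)$ kills the $\nu$-th column of $w_i$. The values of $G$ at any $d+1$ points can be prescribed. Therefore the pairs $(w,G)$ satisfying this condition form a bundle $\mathcal P$ of affine spaces over $\mathcal W$. It is irreducible, and its $K$-points are dense. We claim that a general point of $\mathcal P$ has the following property:
\begin{enumerate}
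\item[($*$)] For every $p\in\Kb$, every left eigenspace $\Xi$ of $H(p)$ has dimension at most $e$, and the map $\Xi^e\to\Kb^d$, $(\xi_i)\mapsto\sum\xi_iw_i$, is injective.
\end{enumerate}

If $p$ is not one of the $\beta_\nu$, the map $(w,G)\mapsto(w,H(p))$ is onto $\mathcal W\times M_d$, with fibers of constant dimension. Matrices having an eigenspace of dimension at least two form a set of codimension three. For a fixed row $\xi\neq0$, the rows $\xi w_i$ are dependent on a set of codimension $d-e+1\geq2$. So ($*$) fails at $p$ in codimension at least two, and the union of these sets over all such $p$ is not dense in $\mathcal P$.

If $p=\beta_\nu$, then $H(p)$ is an arbitrary matrix killing the $\nu$-th columns of the $w_i$. In general it has a kernel of dimension $e$ and simple nonzero eigenvalues. Fix such a matrix and these columns, and vary the other $d-1$ columns of the $w_i$. They give an arbitrary linear map $\Xi^e\to\Kb^{d-1}$, which is injective in general because $e^2\leq d-1$. This proves the claim. Fix a $K$-point of $\mathcal P$ satisfying ($*$).

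After extending scalars to $\Kb$ and passing to columns, submodules of $S_H^e$ correspond to $\Kb[x,y]$-submodules of $(\Kb[y]^d)^e$, where $x$ acts as $H$. A homomorphism from the latter module to the residue field of a point $(x_0,p)$ has the form $(v_i)\mapsto\sum\xi_iv_i(p)$, with $\xi_iH(p)=x_0\xi_i$. By ($*$), no nonzero homomorphism of this kind kills all columns of $w$. Hence $w$ generates $S_H^e$. Put
\[
 \Theta=\bigl(w_i(y-b)^{-1}\bigr)_i\in Q^e.
\]
Since $\Theta(y-b)=w$, we obtain $\Theta*R=S^e+\Theta S$.

Let $\mathcal N$ be the $\Kb[x,y]$-module of columns of $\Theta*R$. It is generated by the $d$ columns of $\Theta$ and supported on the curve $\det(x-H(y))=0$. It is an extension of a quotient of $\bigoplus_\nu\Kb[y]/(y-\beta_\nu)$ by $(\Kb[y]^d)^e$. By ($*$), its fibers therefore have dimension at most $e^2+1$. For a point $P$ of the curve, evaluation on the columns of $\Theta$ identifies the dual of the fiber with a space $Y_P$ of rows of length $d$.

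The vector $U=(\Theta u_1,\ldots,\Theta u_e)$ generates $(\Theta*R)^e$ unless
\[
 \sum_j\eta_ju_j=0\qquad\text{for some $P$ and some }0\neq(\eta_j)\in Y_P^e.
\]
The pairs consisting of $P$ and $(\eta_j)$, the latter up to a scalar, form a family of dimension at most $e(e^2+1)<d$. Each pair imposes $d$ independent linear conditions on $(u_j)$. Thus (A2) holds for general $u_j\in D$.

For general $u_j$, moreover, the $\nu$-th rows of the $u_j$ are independent for every $\nu$. So are the $\nu$-th rows of the $e^2$ products $w_iu_j$, since $w\in\mathcal W$ and $e^2\leq d$. This completes (A1). It also shows that the vectors $(b^aw_iu_j)_{i,j}$, for $0\leq a<d$, span $D^{e^2}$, because the powers of $b$ span the diagonal matrices. These vectors are the leading coefficients of the $U*x^a=H^aU$, which have degree $aN-1$. Hence (A3) holds with $\lambda=1$.

All these verifications remain valid over $K'$.
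\end{proof}

We now pass from an ideal to one of its elements.

\begin{lemma}\label{lem:general}
Let $J$ be a nonzero right ideal of $R=D[x,y]$ that is not contained in $\pi R$ for any nonconstant $\pi\in K[x,y]$. There is $f\in J$, with $\deg_xf\geq3$, such that $J\subseteq gR$ whenever $f=gh$ and $h$ is a nonunit. The same $f$ has this property over every $K'$ for which $D\otimes_KK'$ is a division ring.
\end{lemma}

\begin{proof}
In this proof degrees are total degrees and dimensions are over $K$. Let $R_{[n]}$ and $J_{[n]}$ consist of the elements of degree at most $n$, and choose $a$ so that $J_{[a]}$ generates $J$.

For $g\neq0$, the module $R/gR$ has no nonzero $K[x,y]$-submodule of finite dimension. To see this, suppose that $vp=gh_1$ and $vq=gh_2$, where $p\in K[x]$ and $q\in K[y]$ are nonzero. Then $h_1q=h_2p$. As $R$ is free over $K[x,y]$, it follows that $p$ divides $h_1$, and so $v\in gR$. The same holds for $R/Rh$.

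Consequently, if $J\not\subseteq gR$, the image of $J$ in $R/gR$ is an infinite-dimensional $K[x,y]$-module generated by the image of $J_{[a]}$. The images of $J_{[a]}K[x,y]_{\leq i}$ then increase strictly with $i$. Hence $J_{[n]}\cap gR$ has codimension at least $n-a$ in $J_{[n]}$.

The same bound holds for $J_{[n]}\cap Rh$ whenever $h$ is a nonzero nonunit, since $J\not\subseteq Rh$. Indeed, the two-sided ideal $RJ$ is generated by an ideal of $K[x,y]$ whose elements have no common factor. It therefore has finite codimension, whereas $Rh$ does not.

Take $n>(a+1)(a+2)+\dim R_{[a]}$. Consider the following constructible subsets of the affine space $J_{[n]}\otimes\Kb$, where $g$ and $h$ now have coefficients in $D\otimes\Kb$:
\begin{enumerate}
\item the products $gh$ with $\deg g\leq m$ and $\deg h\leq n-m$, for some $m$ with $a<m<n-a$;
\item the union of those subspaces $J_{[n]}\cap gR_{[n]}$ and $J_{[n]}\cap R_{[n]}h$, with $g,h$ of degree at most $a$, that have codimension at least $n-a$.
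\end{enumerate}
The second set is not dense, because $n-a>\dim R_{[a]}$. The first has dimension at most the maximum over $m$ of
\[
 d^2\left(\binom{m+2}2+\binom{n-m+2}2\right)=d^2\left(\binom{n+2}2+1-m(n-m)\right).
\]
Multiplying a nonzero element of $J_{[a]}$ by $R_{[n-a]}$ shows that
\[
 \dim J_{[n]}\geq d^2\left(\binom{n+2}2-a(n+1)\right).
\]
Since $m(n-m)>a(n+1)+1$, the first set is not dense either.

Choose $f\in J$ of degree $n$, with $\deg_xf\geq3$, outside both sets. Suppose that $f=gh$ with $h$ a nonunit. Then $\deg g+\deg h=n$. By (1), one of the factors has degree at most $a$. By (2), that factor is $g$, and $J\subseteq gR$. Membership in the two sets is unchanged when the algebraically closed field is enlarged, so the argument also applies over $K'$.
\end{proof}

Membership in these two sets is decidable by elimination. Thus, over the fields of Theorem~\ref{thm:undecidable}, a suitable $f$ can be found by searching through $J_{[n]}$.

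\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the data of Lemma~\ref{lem:algebra}, and let $J$ be the ideal attached to $\Gamma_X$. For $\alpha\in X(K)$ put
\[
 w_\alpha=\sum\alpha_iw_i,\quad u_\alpha=\sum\alpha_ju_j,\quad
 c_\alpha=u_\alpha^{-1}(y-b)w_\alpha^{-1},\quad H_\alpha=c_\alpha Hc_\alpha^{-1}.
\]
By Proposition~\ref{prop:divisors}, the proper principal right ideals containing $J$ are the $(x-H_\alpha)R$. None of them has a central generator, because $H$ is not central. Let $f$ be given by Lemma~\ref{lem:general}. Its factorizations into two nonunits are then exactly those stated. Since the ideals $(x-H_\alpha)R$ are pairwise incomparable, neither factor can be factored further.

Similar polynomials have the same $x$-degree, and $\deg_xh_\alpha\geq2$. It remains to show that $\alpha=\alpha'$ if $x-H_\alpha$ and $x-H_{\alpha'}$ are similar. By \cite[Lemma~2.2]{Paran}, similarity means that $H_{\alpha'}=aH_\alpha a^{-1}$ for some $a\in D^\times$. Then $(ac_\alpha)^{-1}c_{\alpha'}$ commutes with $H$. By (A4) and B\'ezout's identity,
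\[
 ac_\alpha=cp,\qquad c_{\alpha'}=cp',
\]
with $c\in S$ and $p,p'\in K[y]$. As $b\notin K$, neither left-hand side has a nonconstant central factor. Hence $p$ and $p'$ are constant, and $Sc_\alpha=Sc_{\alpha'}$. Comparing monic generators gives $w_\alpha bw_\alpha^{-1}=w_{\alpha'}bw_{\alpha'}^{-1}$, so $w_{\alpha'}\in w_\alpha C$. By (A1), $\alpha$ and $\alpha'$ are the same projective point.

The formation of $J$ commutes with extension of scalars, so the two lemmas also give the assertion about $K'$.
\end{proof}

\section{Differential operators}

We turn to case (II).

\begin{lemma}\label{lem:differential}
For every $e\geq2$ there are data defined over $\QQ$ that are admissible over every field $K$ of characteristic zero.
\end{lemma}

\begin{proof}
Put $\lambda=e^2$ and $N=9\lambda$, and take
\[
 b=0,\qquad w_i=t_2^{\,i-1},\qquad u_j=t_2^{\,e(j-1)},\qquad
 H=y^{9\lambda}+t_2y^{5\lambda}+hy^e,
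\]
with $h\in\QQ(t_1,t_2)$ to be chosen. Here $C=K(t_1)$, and the products $w_iu_j$ are $1,t_2,\ldots,t_2^{\lambda-1}$. The operator $Hw_i$ annihilates the function $1$, so it lies in $Sy$. Thus (A1) holds.

Suppose that a vector $W$ has degree $m$ and leading coefficient $v$. Then $W*(x-H)=[H,W]-\delta(W)$ has degree at most $m+N-1$, and its coefficient in that degree is $N\,\partial v/\partial t_2$. For $0\leq a<\lambda$, the vector $U*(x-H)^a$ therefore has degree $a(N-1)-1$ and leading coefficient
\[
 N^a\bigl(\partial^a(w_iu_j)/\partial t_2^a\bigr)_{i,j}.
\]
The Wronskian of the $w_iu_j$ is nonzero, so (A3) holds.

Let $r$ be as in (A4). Then $\deg r\leq\lambda$ and
\[
 \delta(r)=[y^{9\lambda},r]+[t_2y^{5\lambda},r]+[hy^e,r].
\]
If $[y,r]\neq0$, then $[y^{9\lambda},r]$ has degree $9\lambda-1+\deg[y,r]$, which is at least $7\lambda-1$ by Lemma~\ref{lem:gap}. The other terms have degree at most $6\lambda<7\lambda-1$. Hence $[y,r]=0$. If $[t_2,r]\neq0$, then $[t_2y^{5\lambda},r]=[t_2,r]y^{5\lambda}$ has degree at least $3\lambda$, while the remaining terms have degree at most $e+\lambda$. Hence $[t_2,r]=0$. The Laurent expansion of $r$ now shows that $r\in K(t_1)$. Then $\delta(r)=0$, and so $r\in K$.

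To obtain (A2), first let $h$ be a differential indeterminate, and enlarge $\QQ(t_1,t_2)$ to the differential field that it generates. The verification of (A3) is still valid. We claim that $S_H$ is simple over the enlarged ring.

A proper nonzero submodule has the form $PS$, where $P$ is monic of positive degree and $HP-\delta(P)\in PS$. Since $\deg\delta(P)<\deg P$, the operator $\delta(P)$ is the remainder of $HP$ modulo $PS$. Suppose that $P$ involves $h$, and let $\nu\geq0$ be the largest order in $t_1$ of a derivative of $h$ that occurs in $P$. Computing the remainder uses only differentiation in $t_2$, so it involves no derivative of order $\nu+1$ in $t_1$. But $\delta(P)$ does involve one. Thus $P$ has coefficients in $\QQ(t_1,t_2)$. Specializing $h$ to $0$ and to $a$, and subtracting, gives
\[
 ay^eP\in PS\qquad\text{for all }a\in\QQ(t_1,t_2).
\]
So $PS$ contains all iterated commutators of $y^eP$ with $t_2$. One of these is a nonzero constant, a contradiction. This proves the claim.

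By (A3), the module $(U*R)\cap S^{e^2}$ has rank $e^2$ over $S$. It is a direct summand of the semisimple, torsion-free module $S_H^{e^2}$, so it is the whole module. Hence each standard basis vector equals $U*f$ for some operator $f$. Choose a polynomial value of $h$ over $\QQ$ at which the denominators of these finitely many operators do not vanish. This is possible because a nonzero differential polynomial does not vanish on all polynomials. The identities specialize, and they give (A2) over every $K$.
\end{proof}

Two further variables turn the ideal into a single operator. We use a Newton polygon with a primitive edge, as in the commutative irreducibility criteria of \cite{Gao}.

\begin{proposition}\label{prop:operator}
Let $k$ have characteristic zero, put $K=k(t_3,t_4)$, and let $X\subseteq\PP_K^{e-1}$ be defined by quadrics. There is a nonzero nonunit
\[
 L\in k(t_1,\ldots,t_4)[\partial_1,\ldots,\partial_4]
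\]
that is an atom if and only if $X(K)=\varnothing$.
\end{proposition}

\begin{proof}
Let $R=K(t_1,t_2)[\partial_1,\partial_2]$, and let $J$ be the ideal attached to $\Gamma_X$ and the data of Lemma~\ref{lem:differential}. The ring $R$ is simple, so $RJ=R$. Choose nonzero $f_0,\ldots,f_A\in J$, with $A\geq2$, that generate $J$ as a right ideal and $R$ as a left ideal. Put
\[
 L=f_0\,\partial_4^A+\sum_{a=1}^{A-1}f_a\,\partial_3^a\partial_4^{A-a}+f_A\,\partial_3^{A+1}.
\]
If $X(K)\neq\varnothing$, the $f_a$ have a common nonunit left divisor in $R$, and $L$ is reducible.

Conversely, suppose that $L=gh$ with $g,h$ nonunits. Give $R$, $\partial_3$ and $\partial_4$ the weights $0$, $A$ and $A+1$. The associated graded ring is a polynomial ring over $R$ in two central variables, and the leading form of $L$ is the binomial $f_0\partial_4^A+f_A\partial_3^{A+1}$. Distinct monomials of weight less than $A(A+1)$ have distinct weights. If both $g$ and $h$ had positive weight, their leading forms would thus be single terms, which is impossible. So one of them belongs to $R$.

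Suppose that $h\in R$. None of the monomials displayed in $L$ divides another. Hence each keeps its coefficient $f_a$ when $L$ is rewritten with coefficients on the right. It follows that all $f_a$ lie in $Rh$, so $h$ is a unit, a contradiction. Therefore $g\in R$. All $f_a$ then lie in $gR$, and Proposition~\ref{prop:divisors} gives a point of $X(K)$.
\end{proof}

For $k=\QQ$ or $\overline\QQ$ and fixed $e$, the operator $L$ can be computed from $X$. We compute generators of $J$, and then search for a relation expressing $1$ as an element of $RJ$.

\section{Undecidability}

Our constructions need projective varieties in a fixed projective space, whereas undecidability theorems are usually stated for affine equations. We make the conversion here.

By a \emph{projective system} we mean a system of multihomogeneous equations on a product of projective spaces. Its \emph{shape} is that product, together with a bound for the degrees. A Segre--Veronese embedding identifies its solutions with the points of a variety defined by quadrics in $\PP^{e-1}$, where $e$ depends only on the shape. In the equations we may use quotients of forms of the same multidegree, provided that the denominators are nonzero at all $K$-solutions of the equations that involve no quotients. Clearing such denominators does not change the $K$-solutions.

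For $K=\QQ$, the passage from affine to homogeneous equations is due to R.~M.~Robinson; see \cite{Matiyasevich}, and \cite{PoonenProj} for stronger results. The following version uses the sets of traces introduced in \cite{PoonenInt}.

\begin{lemma}\label{lem:global}
Let $K$ be a global field of characteristic different from two. A system of polynomial equations over $K$ can be converted effectively into a projective system that has a $K$-solution if and only if the original one does. Its shape depends only on the number of unknowns and their degrees.
\end{lemma}

\begin{proof}
Fix a quaternion algebra $B$ ramified exactly at two finite places $v,v'$. Fix a nonsquare $\epsilon\in K$ that is a square at both places. Let $z_0$ be the reduced trace of a noncentral element of $B$ of reduced norm one. Then $z_0^2-4$ is a nonsquare at $v$ and $v'$, and the same holds for $z^2-4$ when $z\in K$ is close to $z_0$ at both places. For such $z$, the field $K(\sqrt{z^2-4})$ embeds in $B$, so $z$ is also the trace of an element of norm one.

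Replace each unknown by a separate copy of
\[
 \frac{\Trd(q)-z_0q_0}{q_0}\cdot\frac{\sigma_0^2}{\sigma_1^2-\epsilon\sigma_0^2},
\]
where $(q:q_0)\in\PP(B\oplus K)$ satisfies $\Nrd(q)=q_0^2$ and $(\sigma_0:\sigma_1)\in\PP^1$. The denominators never vanish at $K$-points. The expression takes every value $a\in K$. Indeed, weak approximation gives $\sigma\in K$ for which $z_0+a(\sigma^2-\epsilon)$ is close to $z_0$ at $v$ and $v'$.
\end{proof}

By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich}, there is a polynomial $\Phi(n,z_1,\ldots,z_m)$ over $\ZZ$ for which
\[
 \mathcal A=\{n\in\mathbb N:\Phi(n,z)=0\text{ for some }z\in\ZZ^m\}
\]
is not recursive.

\begin{proposition}\label{prop:families}
Let $K$ be $\FF_q(t)$ with $q$ odd, $\QQ(t)$, or $\overline\QQ(t,t')$. There are an integer $e$ and a computable sequence of varieties $X_n\subseteq\PP_K^{e-1}$, defined by quadrics, such that $X_n(K)\neq\varnothing$ if and only if $n\in\mathcal A$.
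\end{proposition}

\begin{proof}
It suffices to find projective systems of a fixed shape.

Let $K=\FF_q(t)$. Pheidas \cite{Pheidas} gives an existential interpretation of $(\mathbb N,+,\cdot)$ in $K$, in which $n$ is represented by the elements of order $n$ at $t=0$. Hence a fixed system of equations, with parameter $t^n$, is solvable exactly for $n\in\mathcal A$. Apply Lemma~\ref{lem:global}.

For $K=\QQ(t)$ we adapt the proof of Denef \cite{Denef}. Consider the elliptic curves
\[
 E_0:\ \eta^2\zeta=\xi^3-2\zeta^3,\qquad E:\ (t^3-2)\eta^2\zeta=\xi^3-2\zeta^3.
\]
Neither has a $K$-point with $\eta=0$. The points of $E(K)$ correspond to the morphisms $E_0\to E_0$ over $\QQ$ that commute with negation. These are the multiplications by integers $z$. Multiplication by $z$ multiplies the local parameter $\xi/\eta$ at the origin by $z$ to first order. Thus the function $\theta=\xi/(t\eta)$, evaluated at the corresponding point, takes the value $z$ at $t=\infty$.

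We also have $E_0(K)=E_0(\QQ)$. This group is infinite, since $(3:5:1)$ has infinite order, and so it is dense in the circle $E_0(\mathbb R)$. Hence $\kappa=\xi/\eta$ takes on $E_0(K)$ only constant values, and these are unbounded above.

An element $Z\in K$ vanishes at $t=\infty$ if and only if $1+(\kappa-t)Z^2$ is nonnegative on $\mathbb R$ for one of these values of $\kappa$. By Pourchet's theorem \cite{Pourchet}, the nonnegative elements of $\QQ(t)$ are the sums of five squares. The required system, on $E^m\times E_0\times\PP^5$, is therefore
\[
 \bigl(1+(\kappa-t)\,\Phi(n,\theta_1,\ldots,\theta_m)^2\bigr)\sigma_0^2=\sigma_1^2+\cdots+\sigma_5^2.
\]
Here $\sigma_0\neq0$ at every $K$-solution, because $K$ is formally real.

For $K=\overline\QQ(t,t')$ we adapt the proof of Kim and Roush \cite{KR}. Let $E$ be the curve $\eta^2=\xi^3+\xi+1$, which has no complex multiplication. Let $F=\overline\QQ(E\times E)$, and let $P_1,P_2\in E(F)$ be the projections. Then $F$ has degree four over $K$, with $t=\xi(P_1)$ and $t'=\xi(P_2)$, and
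\[
 E(F)=\ZZ P_1\oplus\ZZ P_2\oplus E(\overline\QQ).
\]
The quadratic twist $E_i$ of $E$ associated with $\eta(P_i)$ has $E_i(K)=\ZZ P_i\oplus E[2]$. Thus $2E_i(K)=2\ZZ P_i$.

Let $a,s,r$ be integers with $r$ odd, and put $A=aP_1+rP_2$ and $B=sP_1+P_2$. We claim that the conic
\begin{equation}\label{eq:conic}
 \xi(A)\sigma_1^2+\xi(B)\sigma_2^2=\sigma_0^2
\end{equation}
has an $F$-point if and only if $a=sr$. If $a=sr$, then $A=rB$. The conic is then defined over a function field in one variable over $\overline\QQ$, and Tsen's theorem applies. Otherwise use $(P_1,B)$ as coordinates on $E\times E$, and consider the divisor $B=T$, where $T=(0,1)$. The function $\xi(B)$ is a uniformizer there, while $\xi(A)$ is a unit with residue $\xi((a-sr)P_1+rT)$. This residue has simple zeros, so it is not a square. Hence \eqref{eq:conic} has no $F$-point.

Represent an integer $z$ by $2zP_1\in2E_1(K)$, and an odd integer $r$ by $rP_2\in P_2+2E_2(K)$. Addition is given by the group law, whose graph is a projective variety. The relation $z_3=z_1z_2$ holds if and only if, for some odd $r$,
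\[
 2z_2+1=1\cdot r\qquad\text{and}\qquad 2z_1+4z_3=2z_1\cdot r.
\]
Both conditions are expressed by \eqref{eq:conic}, in which $A$ and $B$ are never the origin. Break the equation $\Phi(n,z)=0$ into additions and multiplications, and expand equations and unknowns over $F$ in a basis over $K$. This gives a projective system of fixed shape, in which $n$ enters only through the coordinates of $2nP_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
Take $e$ and $X_n$ from Proposition~\ref{prop:families}, and put $d_0=(e+1)^3+e+2$. Let $D$ have degree at least $d_0$, and fix admissible data. The proof of Theorem~\ref{thm:main} produces a computable sequence of polynomials, of which the $n$-th is an atom exactly when $n\notin\mathcal A$.

The disjoint union of $X_n$ and a rational point is defined by quadrics in $\PP^e$. Applying Theorem~\ref{thm:main} to it gives a polynomial that has only one factorization, up to order and similarity, exactly when $n\notin\mathcal A$. This proves the first part.

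Over $\QQ$, Lemma~\ref{lem:global} converts any system of equations into a variety $X$ defined by quadrics. Construct a cyclic division algebra of sufficiently large degree. Data of the form used in Lemma~\ref{lem:algebra} can be found by search: (A4) is automatic, and the other conditions have finite certificates. Theorem~\ref{thm:main} then reduces solvability to reducibility. Conversely, for each possible degree of $g$, comparing coefficients in $f=gh$ gives a system of polynomial equations over $\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:operators}]
For $k=\overline\QQ$, apply Proposition~\ref{prop:operator} to the varieties $X_n$ over $\overline\QQ(t_3,t_4)$. For $k=\QQ$, apply it to the varieties $X_n$ over $\QQ(t_3)$. By specializing $t_4$, such a variety has a point over $\QQ(t_3,t_4)$ if and only if it has one over $\QQ(t_3)$. In both cases we obtain a computable sequence of operators, of which the $n$-th is an atom exactly when $n\notin\mathcal A$.
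\end{proof}

\end{document}
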